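\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Matrix continued fractions]{Matrix continued fractions, best approximation and Lagrange's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strict $m$-continued fraction of Dai, Wang and Ye is extended from vectors to $m\times n$ matrices of formal Laurent series. The expansion is a bijection, it gives the best rational approximants, and it satisfies Lagrange's theorem: over a finite field, a balanced matrix has an eventually periodic expansion if and only if it is a simple root of a matrix quadratic equation. Vectors and $2\times2$ matrices are always balanced. In every other size the hypothesis cannot be dropped, for this or any other algorithm whose bases realize the successive minima. The degrees in the expansion of a simple root are nevertheless always eventually periodic, over finite fields and in characteristic zero. As an application, Hermite's problem over $\mathbb F_q(z)$ is solved in every degree by a best approximation algorithm.
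\end{abstract}
\maketitle

\section{Introduction}

The continued fraction of a formal Laurent series over a field $F$ has three basic properties \cite{Sch}. It is a bijective coding, its convergents are the best rational approximants, and for finite $F$ it is eventually periodic exactly for the series of degree at most two over $F(z)$. The last property is the analogue of Lagrange's theorem, and the search for an expansion which detects higher degrees in the same way is known as Hermite's problem. Dai, Wang and Ye \cite{DWY1,DWY2} obtained the first two properties for vectors: their strict $m$-continued fractions correspond bijectively to the vectors of positive valuation in $F((z^{-1}))^m$, and give the best simultaneous approximants. In this paper we extend their theorem to matrices, and determine how far the third property can be added to it.

Approximation of matrices of Laurent series is familiar in systems theory as the partial realization problem. Recursive solutions, some in the form of continued fractions, are due to Antoulas \cite{Ant}, Van Barel and Bultheel \cite{VB}, and Beckermann and Labahn \cite{BL}. The minimality statement in Theorem~\ref{th:best} is of the same nature as theirs, and our elementary step is the usual cancellation of leading terms in a polynomial lattice \cite{MS}. The coding by digits goes back to Vielhaber \cite{Vie} for one series, and to Dai, Feng and Yang \cite{DFY} for vectors. A criterion for periodicity in the vector case was given by Dai, Wang, Wang and Feng \cite{DWWF}. We have not been able to consult that paper, and Corollary~\ref{cor:hermite} may overlap with it. Over $\mathbb C$ Lagrange's theorem fails already for one series, but Zannier \cite{Zan} proved that the degrees of the partial quotients of the square root of a polynomial are eventually periodic.

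The results of the paper are the following.
\begin{enumerate}
\item For all $m,n$ and every field $F$, we construct a bijective continued fraction expansion of $m\times n$ matrices which gives the best approximants and all successive minima. The case $n=1$ is the strict $m$-continued fraction (Theorems~\ref{th:bij} and \ref{th:best}, Proposition~\ref{pro:vector}).
\item A matrix with an eventually periodic expansion is a simple root of a matrix quadratic equation. Over a finite field the converse holds for balanced matrices, which include all vectors and all $2\times2$ matrices (Theorem~\ref{th:lag}).
\item In every other size the unrestricted converse is false, and no other algorithm giving the successive minima can repair it (Theorem~\ref{th:sharp}).
\item Zannier's theorem extends to all simple roots of matrix quadratic equations, balanced or not (Theorem~\ref{th:deg}).
\end{enumerate}

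Section 2 fixes the notations. Sections 3 and 4 introduce the valuations and the approximation problem, and Section 5 defines matrix continued fractions. The main results are stated in Section 6 and proved in Section 7.

\section{Notations}

Let $F$ be a field, $A=F[z]$, $K=F((z^{-1}))$ and $\cO=F[[z^{-1}]]$. The valuation $v$ of $K$ is normalized by $v(z^{-1})=1$. For a vector or a matrix, $v$ is the least valuation of an entry. In all cases $\deg=-v$. Unit vectors are denoted by $e_1,e_2,\dots$. A vector or matrix is \emph{rational} if its entries lie in $F(z)$, and a $K$-subspace is rational if it is spanned by rational vectors. Finite sequences are counted as eventually periodic.

Fix $m,n\ge1$, and put $N=m+n$ and $Z_m=\{1,\dots,m\}$. Vectors of $K^N$ are columns, written $x=(p,q)$ with $p\in K^m$ and $q\in K^n$. Let $\mathbf S$ be the set of $R\in K^{m\times n}$ with $v(R)>0$; every matrix is in $\mathbf S$ after its polynomial part is removed. For $R\in\mathbf S$ put
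\[
Ex=Rq-p,\qquad V=\ker E=\{(Rq,q):q\in K^n\}.
\]

Every integer $k$ can be written uniquely as
\[
k=\langle t,i,j\rangle:=mn(t-1)+n(i-1)+j,\qquad t\in\mathbb Z,\ i\in Z_m,\ j\in Z_n .
\]
We call $k$ a \emph{position} and $t$ its \emph{level}. The coefficient of $z^{-t}$ in the entry $R_{ij}$ is denoted by $R[k]$. Thus $R\in\mathbf S$ is given by the sequence $R[1],R[2],\dots$. Let $\ord R$ be the least $k$ with $R[k]\ne0$, and $\ord 0=\infty$.

\section{Indexed valuation and height}

In this section we define the two functions which measure errors and denominators. The first is the indexed valuation of \cite{DWY1}, written as a single integer.

\begin{definition}
For nonzero $y\in K^m$ and $q\in K^n$ put
\[
w(y)=\min_i\{mn(v(y_i)-1)+n(i-1)\},\qquad h(q)=\max_j\{mn\deg q_j+j\}.
\]
The extrema are attained at a unique $i=I(y)$ and a unique $j=J(q)$, called the \emph{indices} of $y$ and $q$. The leading coefficients of these components are denoted by $\lc(y)$ and $\lc(q)$. We put $w(0)=\infty$ and $h(0)=-\infty$.
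\end{definition}

For nonzero $y$ and $q$ the definitions give
\begin{equation}\label{eq:pos}
w(y)+h(q)=\langle v(y)+\deg q,\ I(y),\ J(q)\rangle .
\end{equation}

\begin{lemma}\label{le:wh}
\begin{enumerate}
\item In a linear combination of vectors with distinct indices, the value of $w$ is the minimum of its values on the summands. The same holds for $h$ with the maximum.
\item Let $D\in K^{m\times n}$ and $\ord D\ge k=\langle t,i,j\rangle$. Then $w(Dq)\ge k-h(q)$. If $J(q)=j$, the coefficient of $z^{\deg q-t}$ in $(Dq)_i$ is $D[k]\lc(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $h$ and $-w$ are ultrametric, and multiplication by $\alpha\in K$ adds $mn\deg\alpha$ to them. Distinct indices give values which are incongruent modulo $mn$. This proves (1). The product of a monomial of $D$ at position $k'$ and a monomial of $q$ with $h=h'$ is zero, or is a monomial with $w=k'-h'$. Here $k'\ge k$ and $h'\le h(q)$, and (2) follows.
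\end{proof}

\section{Rational Approximation}

Fix $R\in\mathbf S$. The \emph{height} of a nonzero $x=(p,q)\in K^N$ is $h(x)=h(q)$, and its \emph{precision} is
\[
\pi(x)=w(Ex)+h(x)\in\mathbb Z\cup\{\pm\infty\}.
\]

\begin{definition} (\emph{Best approximant})
An \emph{approximant} of index $j$ is a vector $x=(p,q)\in A^N$ with $q\neq0$ and $J(q)=j$. An approximant $x'$ of the same index \emph{dominates} $x$ if $h(x')\le h(x)$ and $\pi(x')\ge\pi(x)$. We call $x$ a \emph{best approximant} if every $x'$ dominating it has the same height and precision as $x$.
\end{definition}

For $n=1$ the precision encodes the indexed valuation of $R-p/q$, and this is the notion of best approximant used in \cite{DWY1}. If $x'=(p',q')$ dominates $x$, then $\deg q'\le\deg q$ and $v(Ex')\ge v(Ex)$. So the definition also covers the problem of making $Rq-p$ small with $\deg q$ bounded.

For integers $k,t\ge0$ put
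\[
\nu_k(x)=\max\{h(x),\ k+\tfrac12-w(Ex)\},\qquad |x|_t=\max\{\deg q,\ t+\deg Ex\}.
\]
Since $p=Rq-Ex$, we may replace $\deg q$ by $\deg x$ in the second formula. The \emph{$k$-index} of $x\ne0$ is $I(Ex)$ if $\pi(x)\le k$, and $m+J(q)$ if $\pi(x)>k$. In the first case $\nu_k(x)=k+\frac12-w(Ex)$, and in the second $\nu_k(x)=h(x)$. Hence the $k$-index of $x$ and the class of $\nu_k(x)$ modulo $mn$ determine each other.

\begin{definition}
A matrix $B=(b_1,\dots,b_N)\in GL_N(A)$ is \emph{$k$-reduced} if $b_a$ has $k$-index $a$ for every $a$. It is \emph{$t$-orthogonal} if
\[
\Big|\sum_a\alpha_ab_a\Big|_t=\max_a\{\deg\alpha_a+|b_a|_t\}\qquad\text{for all }\alpha_a\in K .
\]
\end{definition}

The $t$-orthogonal matrices are the bases which realize the successive minima of $|\cdot|_t$ on $A^N$; see \cite{RW} for these minima.

\begin{lemma}\label{le:red}
Let $B$ be $k$-reduced.
\begin{enumerate}
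\item If $x=\sum\alpha_ab_a\ne0$, then $\nu_k(x)=\max_a\nu_k(\alpha_ab_a)$, and the maximum is attained only at the $k$-index of $x$.
\item If $k=mnt$, then $B$ is $t$-orthogonal. Moreover $|b_i|_t=t-v(Eb_i)$ for $i\le m$, and $|b_{m+j}|_t$ is the degree of the $q$-part of $b_{m+j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\nu_k$ is ultrametric, and its values on the nonzero summands are incongruent modulo $mn$. This gives (1). Item (2) follows because $|x|_t=\lfloor(\nu_{mnt}(x)-1)/mn\rfloor$.
\end{proof}

\section{Matrix continued fractions}

\subsection{Pre-continued fractions}

\begin{definition}
A \emph{term} is a quadruple $\tau=(i,j,\delta,c)\in Z_m\times Z_n\times\mathbb Z\times F^*$. It is an \emph{exchange} if $\delta<0$. A \emph{pre-continued fraction} is a finite (possibly empty) or infinite sequence $C=[\tau_1,\tau_2,\dots]$ of terms.
\end{definition}

The terms act successively on a matrix $B\in GL_N(A)$ and on integers $u_1,\dots,u_m$, $d_1,\dots,d_n$. Initially $B=I_N$ and the integers are zero. The term $(i,j,\delta,c)$ acts in two steps.
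\begin{itemize}
\item If $\delta<0$, interchange the columns $i$ and $m+j$ of $B$, and add $|\delta|$ to both $u_i$ and $d_j$.
\item In all cases, then add $cz^{|\delta|}$ times column $i$ to column $m+j$.
\end{itemize}
Note that always $\sum u_i=\sum d_j$. The \emph{position} of the term is
\[
\langle u_i+d_j-\delta,\ i,\ j\rangle ,
\]
computed with the values of $u_i$ and $d_j$ before it acts.

\subsection{Continued fractions and their digits}

\begin{definition}
A pre-continued fraction is an \emph{$(m,n)$-continued fraction} if the positions of its terms are positive and strictly increasing. The set of these is denoted by $\mathbf C$. For $k\ge1$, the $k$th \emph{digit} of $C\in\mathbf C$ is $c_k=c$ if $C$ has a term $(i,j,\delta,c)$ at position $k$, and $c_k=0$ otherwise.
\end{definition}

\begin{pro}\label{pro:digits}
Every sequence $(c_k)_{k\ge1}$ in $F$ is the digit sequence of exactly one $C\in\mathbf C$.
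\end{pro}

\begin{proof}
Once the earlier terms are known, a nonzero digit at $k=\langle t,i,j\rangle$ comes from exactly one term, namely $(i,j,u_i+d_j-t,c_k)$.
\end{proof}

For $C\in\mathbf C$, let $B_k$, $u_i(k)$, $d_j(k)$ be the values after all terms of position at most $k$ have acted. Write the last $n$ columns of $B_k$ as $\binom{P_k}{Q_k}$, with $Q_k$ of order $n$. A term $(i,j,\delta,c)$ \emph{involves} the column numbers $i$ and $m+j$. A column number is \emph{active} if infinitely many terms involve it.

The \emph{convergent vectors} of $C$ are the following: column $m+j$ of $B_{k-1}$, for each exchange at a position $k=\langle t,i,j\rangle$; and the final value of column $m+j$, for each inactive $m+j$.

\section{Main Results}

\subsection{CF transform and best approximants-I}

\begin{definition} (\emph{CF transform})
Given $R\in\mathbf S$, start with $\Theta=(\theta_{ij})=R$ and all $u_i=d_j=0$. For $k=1,2,\dots$, write $k=\langle t,i,j\rangle$ and do the following.
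\begin{enumerate}
\item Put $\delta=u_i+d_j-t$, and let $\gamma$ be the coefficient of $z^\delta$ in $\theta_{ij}$. If $\gamma=0$, pass to the next $k$.
\item If $\delta\ge0$, put $c=\gamma$. If $\delta<0$, put $c=1/\gamma$, add $|\delta|$ to $u_i$ and $d_j$, and replace $\theta_{ij},\theta_{i'j},\theta_{ij'},\theta_{i'j'}$ (for all $i'\ne i$, $j'\ne j$) simultaneously by
\[
\frac1{\theta_{ij}},\qquad \frac{\theta_{i'j}}{\theta_{ij}},\qquad -\frac{\theta_{ij'}}{\theta_{ij}},\qquad \theta_{i'j'}-\frac{\theta_{i'j}\theta_{ij'}}{\theta_{ij}} .
\]
\item Subtract $cz^{|\delta|}$ from $\theta_{ij}$, and output the term $(i,j,\delta,c)$.
\end{enumerate}
A term output at step $k$ has position $k$, so the output belongs to $\mathbf C$. It is denoted by $\psi(R)$.
\end{definition}

\begin{theorem}\label{th:bij}
Let $F$ be any field.
\begin{enumerate}
\item The map $\psi:\mathbf S\to\mathbf C$ is a bijection. For $R\neq R'$, the first position at which the digits of $\psi(R)$ and $\psi(R')$ differ is $\ord(R-R')$.
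\item For $C=\psi(R)$ we have $\deg\det Q_k=\sum_jd_j(k)$, and $\ord(R-P_kQ_k^{-1})$ is the first position after $k$ which carries a term ($\infty$ if there is none). In particular $P_kQ_k^{-1}\to R$.
\item The expansion $\psi(R)$ is finite if and only if $R$ is rational.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:best}
Let $F$ be any field and $C=\psi(R)$.
\begin{enumerate}
\item Column $m+j$ of $B_k$ has the least height among the approximants of index $j$ and precision greater than $k$. The matrix $B_{mnt}$ is $t$-orthogonal for every $t\geq0$.
\item Every convergent vector is a best approximant, and every approximant is dominated by a convergent vector.
\end{enumerate}
\end{theorem}

\begin{pro}\label{pro:vector}
Let $n=1$. Cut $\psi(R)$ into groups, each made of one exchange and the terms following it before the next exchange. Let $h_s$ be the first entry of the $s$th exchange, and $\underline a_s$ the sum of $cz^{|\delta|}e_i$ over the $s$th group. Then $[\underline0,h_1,\underline a_1,h_2,\underline a_2,\dots]$ is the strict $m$-continued fraction of $R$ defined in \cite{DWY1}.
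\end{pro}

\subsection{Periodic expansions-I}

\begin{definition} (\emph{Quadratic matrix})
We call $R$ \emph{quadratic} if there are matrices $M_1,\dots,M_4$ over $A$ such that
\begin{equation}\label{eq:ric}
RM_3R+RM_4-M_1R-M_2=0
\end{equation}
and $R$ is a simple root, which means that the derivative
\[
X\mapsto X(M_3R+M_4)-(M_1-RM_3)X
\]
is invertible on $K^{m\times n}$.
\end{definition}

Put $M=\left(\begin{smallmatrix}M_1&M_2\\M_3&M_4\end{smallmatrix}\right)$. Equation \eqref{eq:ric} says that $MV\subseteq V$. Then $M$ acts as $M_3R+M_4$ on $V$, and as $M_1-RM_3$ on $K^N/V$. By Sylvester's criterion, the root is simple exactly when these two matrices have coprime characteristic polynomials. We use the definition in this form. Since denominators can be cleared, it is enough to find a rational $M$.

Let $W_0$ be the largest rational subspace contained in $V$, and $W_1$ the smallest rational subspace containing $V$. If $M$ is rational and $MV\subseteq V$, then $M$ preserves both: the image of $W_0$ is rational and lies in $V$, and the preimage of $W_1$ is rational and contains $V$.

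\begin{definition} (\emph{Balanced matrix})
We call $R$ \emph{balanced} if every rational subspace $U$ with $W_0\subsetneq U\subseteq W_1$ satisfies
\[
\frac{\dim (U\cap V)/W_0}{\dim U/W_0}\le\frac{\dim V/W_0}{\dim W_1/W_0}.
\]
\end{definition}

This is semistability in the sense of Faltings and W\"ustholz \cite{FW}, imposed after the exact linear relations have been removed.

\begin{pro}\label{pro:bal}
If $\min(m,n)=1$ or $m=n=2$, every $R\in\mathbf S$ is balanced. In any size, a root of \eqref{eq:ric} is balanced if the characteristic polynomial of $M$ is irreducible over $F(z)$.
\end{pro}

\begin{theorem}\label{th:lag}
For $R\in\mathbf S$ consider the following statements.
\begin{enumerate}
\item[(a)] The sequence of terms of $\psi(R)$ is eventually periodic.
\item[(b)] The sequence of digits of $\psi(R)$ is eventually periodic.
\item[(c)] $R$ is quadratic.
\end{enumerate}
Over any field, {\rm(a)} implies {\rm(b)} and {\rm(b)} implies {\rm(c)}. If $F$ is finite and $R$ is balanced, the three statements are equivalent.
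\end{theorem}

Over a finite field, Lagrange's theorem therefore holds for all matrices when $\min(m,n)=1$ or $m=n=2$. The next theorem shows that these are the only such sizes, whatever algorithm is used to produce the successive minima.

\begin{theorem}\label{th:sharp}
Let $F$ be any field, $m,n\ge2$ and $m+n\ge5$. There is a quadratic $R\in\mathbf S$ with the following properties.
\begin{enumerate}
\item If $H_l$ is $t_l$-orthogonal for $l\geq 0$ and $t_l\to\infty$, then the sequence of transition matrices $H_l^{-1}H_{l+1}$ is not eventually periodic.
\item Neither the digits nor the terms of $\psi(R)$ are eventually periodic.
\end{enumerate}
\end{theorem}

\subsection{Periodicity of degrees-I}
The exchanges determine the heights and precisions of the best approximants. Their pattern is periodic for every quadratic matrix, balanced or not.

\begin{theorem}\label{th:deg}
Let $F$ be finite or of characteristic zero, and let $R\in\mathbf S$ be quadratic. Then each sequence $(d_j(k)-d_j(k-1))_{k\geq1}$ is eventually periodic. Consequently, the triples $(i,j,\delta)$ of the exchanges of $\psi(R)$ form an eventually periodic sequence, and the pairs $(h(x),\pi(x))$ of the best approximants form, up to a finite set, a finite union of arithmetic progressions.
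\end{theorem}

For $m=n=1$ the numbers $|\delta|$ of the exchanges are the degrees of the partial quotients, and we recover \cite[Theorem 1.1]{Zan}.

\subsection{An application to Hermite's problem}

\begin{cor}\label{cor:hermite}
Let $F$ be finite, and let $r_1,\dots,r_m\in K$ have positive valuation. The strict $m$-continued fraction of $(r_1,\dots,r_m)^\top$ is eventually periodic if and only if the $F(z)$-linear span of $1,r_1,\dots,r_m$ is a field. In particular, for $v(r)>0$, the expansion of $(r,r^2,\dots,r^m)^\top$ is eventually periodic if and only if $r$ is algebraic of degree at most $m+1$ over $F(z)$.
\end{cor}

\section{Proofs of Main Results}

\subsection{CF transform and best approximants-II}
In this subsection $C=\psi(R)$.

\begin{lemma}\label{le:step}
For every $k\ge0$ the matrix $B_k=(b_1,\dots,b_N)$ is $k$-reduced, $v(Eb_i)=u_i(k)$, and $h(b_{m+j})=mn\,d_j(k)+j$. After step $k$ of the transform,
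\begin{equation}\label{eq:theta}
Eb_{m+j}+\sum_{i\le m}\theta_{ij}Eb_i=0\qquad(j\in Z_n).
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$ all assertions follow from $B_0=I_N$ and $v(R)>0$. Solving the $j$th relation \eqref{eq:theta} for $Eb_i$ and substituting in the others gives the formulas in step (2) of the transform. Step (3) corresponds to the addition of columns. So \eqref{eq:theta} is preserved.

Assume the lemma for $k-1$, and let $k=\langle t,i,j\rangle$. Let $b_a,u_i,d_j,\Theta$ denote the data before step $k$, and put $b=b_{m+j}$. Only a column of precision exactly $k$ has a $k$-index different from its $(k-1)$-index. By \eqref{eq:pos}, no column other than $b$ can have precision $k$.

Put $w_0=k-h(b)$. Since $u_i-\delta=t-d_j$, we have $w(z^\delta Eb_i)=w_0$. From $\pi(b)\ge k>\pi(b_i)$ we get
\[
w(Eb)\ge w_0,\qquad h(z^\delta b_i)<h(b).
\]
By \eqref{eq:theta} and Lemma~\ref{le:wh}, $w(\theta_{i'j}Eb_{i'})\ge w_0$ for all $i'$, and equality is possible only for $i'=i$. Hence $\deg\theta_{ij}\le\delta$, and the vector $x=b+\gamma z^\delta b_i$ satisfies
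\begin{equation}\label{eq:x}
w(Ex)>w_0,\qquad h(x)=h(b).
\end{equation}
Thus $x$ has $k$-index $m+j$.

If $\gamma=0$ or $\delta\ge0$, then $B_k$ is obtained by replacing $b$ by $x$, and we are done. Otherwise the new columns $i$ and $m+j$ are $b$ and $\gamma^{-1}z^{-\delta}x$. As $\gamma\ne0$, we have $w(Eb)=w_0$. So $b$ has $k$-index $i$, and $v(Eb)=u_i+|\delta|$. The other new column has $k$-index $m+j$ and height $h(b)+mn|\delta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bij}, items (1) and (2)]
Let $R'=R+D$ with $\ord D\ge k$, and suppose that $R$ and $R'$ have the same first $k-1$ digits. They then have the same $B_{k-1}$, and the same $\delta$ at step $k$. Keep the notation of the last proof, write $b=(p,q)$, and mark the data of $R'$ with a prime.

By Lemma~\ref{le:wh},
\[
w(E'b_i-Eb_i)\ge k-h(b_i)>w(Eb_i),
\]
so $E'b_i$ and $Eb_i$ have the same leading term. By \eqref{eq:x}, the coefficient of $z^{d_j-t}$ in the $i$th component of $E(b+\gamma z^\delta b_i)$ is zero, and likewise for $R'$. Subtracting and using Lemma~\ref{le:wh} again, we get
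\[
(\gamma-\gamma')\lc(Eb_i)=D[k]\lc(q).
\]
By induction on $k$, the digit $c_k$ depends only on $R[1],\dots,R[k]$, and it is a bijective function of $R[k]$ when the earlier coefficients are fixed. Together with Proposition~\ref{pro:digits} this proves (1).

By Lemma~\ref{le:step}, $Q_k\diag(z^{-d_j(k)})$ has entries in $\cO$, and is triangular and invertible modulo $z^{-1}$. This gives $\deg\det Q_k$. Let $R'$ be the matrix with digits $c_1,\dots,c_k,0,0,\dots$. For $R'$, the matrix $B_k$ is $k'$-reduced for all $k'\ge k$, so its last $n$ columns have infinite precision. Hence $R'=P_kQ_k^{-1}$, and (2) follows from (1).
\end{proof}

Put $\mu_i(t)=t-u_i(mnt)$ and $\mu_{m+j}(t)=d_j(mnt)$. By Lemmas~\ref{le:red} and \ref{le:step},
\begin{equation}\label{eq:mu}
B_{mnt}\text{ is $t$-orthogonal, and its columns satisfy }|b_a|_t=\mu_a(t).
\end{equation}

\begin{lemma}\label{le:active}
\begin{enumerate}
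\item The number $i\le m$ is active if and only if $u_i(k)\to\infty$. The number $m+j$ is active if and only if $d_j(k)\to\infty$.
\item For large $k$, the inactive columns among the last $n$ columns of $B_k$ span $W_0$. The active columns of $B_k$ span a rational subspace $W$ independent of $k$, and $W_1=W_0\oplus W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be the level of $k$. We first show that
\begin{equation}\label{eq:drift}
t-u_i(k)\to\infty,\qquad t-d_j(k)\to\infty .
\end{equation}
An exchange at level $t'$ replaces $(u_i,d_j)$ by $(t'-d_j,t'-u_i)$, and increases both numbers. So only finitely many exchanges start from a value of $d_j$ below a given bound. Now $t-u_i(k)$ is at least the starting value of $d_j$ in the last exchange involving $i$. This proves the first limit if $u_i$ is unbounded, and it is trivial otherwise. The second limit is symmetric.

If $u_i$ is bounded, then $\delta=u_i-(t-d_j)\to-\infty$ for each $j$. Every late term involving $i$ would then be an exchange, so there are only finitely many. The same argument applies to $d_j$, and the converse implications are clear. This proves (1).

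Late terms involve only active columns, so $W$ is well defined. An inactive column $b_{m+j}$ is eventually constant, with precision greater than every $k$. Hence it lies in $V$, and so in $W_0$. For all other $a$ we have $\mu_a(t)\to\infty$, by (1) and \eqref{eq:drift}. If $x\in A^N\cap V$, then $|x|_t$ does not depend on $t$. By \eqref{eq:mu}, $x$ is a combination of the inactive $b_{m+j}$. So these columns span $W_0$.

The space $W_0\oplus W$ contains the graph of $P_kQ_k^{-1}$ for large $k$. It therefore contains the limit $V$, and hence $W_1$. Conversely, let $\phi$ be a linear form with coefficients in $A$ which vanishes on $V$. It factors through $E$. The active columns of $B_{mnt}$ satisfy $Eb_a\to0$, since $v(Eb_i)=u_i$ and $v(Eb_{m+j})>t-d_j$. So the polynomials $\phi(b_a)$ tend to zero, and are eventually zero. Thus $W\subseteq W_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bij}, item (3)]
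If $C$ is finite, then $R$ is rational by item (2). If $R$ is rational, then $W_0=V$ has dimension $n$. By Lemma~\ref{le:active} no $m+j$ is active, so $C$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:best}]
Let $b^{(k)}$ be column $m+j$ of $B_k$. An approximant $x$ of index $j$ with $\pi(x)>k$ has $k$-index $m+j$. By Lemma~\ref{le:red}, $h(x)=h(\alpha b^{(k)})$ for some nonzero $\alpha\in A$. Together with \eqref{eq:mu} this proves (1).

Suppose that an exchange occurs at $k=\langle t,i,j\rangle$. The proof of Lemma~\ref{le:step} shows that $\pi(b^{(k-1)})=k$. If $x$ dominates $b^{(k-1)}$, then (1) at $k-1$ gives $h(x)=h(b^{(k-1)})<h(b^{(k)})$, and then (1) at $k$ gives $\pi(x)\le k$. So $b^{(k-1)}$ is a best approximant. The final value of an inactive column has infinite precision, and is a best approximant by (1).

Now let $x$ be any approximant of index $j$, so that $h(b^{(0)})=j\le h(x)$. If $h(b^{(k)})\le h(x)$ for all $k$, then $m+j$ is inactive and the final column dominates $x$. Otherwise take the first $k$ with $h(b^{(k)})>h(x)$. An exchange involving $m+j$ occurs at $k$, and $\pi(x)\le k$ by (1). Hence $b^{(k-1)}$ dominates $x$.
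\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:vector}]
For $n=1$, the substitution in step (2) is the passage from $\beta_{s-1}$ to $\rho_s$ in \cite{DWY1}, and the diagonal matrix used there is $\Delta=\diag(z^{-u_i})$. Order the monomials $z^\delta e_i$ of $\rho_s$ by increasing $w(\Delta z^\delta e_i)$. The strict partial quotient is, by definition, the part of $\rho_s$ which precedes the first monomial with a negative exponent, and $h_{s+1}$ is the index of that monomial. This order is also the order of the positions $\langle u_i+d_1-\delta,i,1\rangle$. So our transform subtracts exactly these monomials, one at a time, and then makes an exchange with $i=h_{s+1}$. Both procedures begin with an exchange at $i=I(R)$, and the assertion follows by induction.
\end{proof}

\subsection{Periodic expansions-II}

\begin{proof}[Proof of Proposition~\ref{pro:bal}]
If $R$ is rational, the condition is empty. Otherwise work in $W_1/W_0$, where the image $\bar V$ of $V$ has dimension $n^*$ and codimension $m^*$, with $1\le n^*\le n$ and $1\le m^*\le m$. The space $\bar V$ contains no nonzero rational subspace, and lies in no proper one. So a proper rational subspace of dimension $s\geq1$ meets $\bar V$ in dimension at most $\min(s,n^*)-1$. This is at most $sn^*/(m^*+n^*)$ if $n^*=1$, if $m^*=1$, or if $m^*=n^*=2$.

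If the characteristic polynomial of $M$ is irreducible, then $M$ is invertible and has no proper nonzero stable rational subspace. So $W_0=0$ and $W_1=K^N$. The function $f(U)=\dim(U\cap V)$ satisfies
\[
f(U+U')+f(U\cap U')\ge f(U)+f(U').
\]
Hence the rational subspaces maximizing $f(U)/\dim U$ are closed under sums. The largest of them is stable under $M$, so it is $K^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lag}, {\rm(a)} implies {\rm(b)}]
We may assume that $C$ is infinite. Each period adds the same amounts to the $u_i$ and $d_j$. So the level of the $s$th term of the $l$th period has the form $t_s+l\lambda_s$. All terms of one period precede all terms of the next, so the $\lambda_s$ are all equal to one number $\lambda>0$. The digits then have eventual period $mn\lambda$.
\end{proof}

The next lemma gives the implication from (b) to (c). Put
\[
X_t=B_{mnt}\diag(z^{-\mu_1(t)},\dots,z^{-\mu_N(t)}).
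\]

\begin{lemma}\label{le:G}
Suppose that the digits of $\psi(R)$ are eventually periodic. Then there are $t_0,T\ge1$ and $G\in GL_N(F(z))$ such that $X_{t+T}=GX_t$ for all $t\ge t_0$. Moreover $GV=V$, and the eigenvalues of $G$ have valuation $0$ on $V$ and valuation $T$ on $K^N/V$. In particular $R$ is quadratic.
\end{lemma}

\begin{proof}
We first show that the positions of the exchanges are eventually periodic. During level $t$, follow the vector $\mu$ with entries $\mu_i=t-u_i$ and $\mu_{m+j}=d_j$. Passing to the next level adds $1$ to $\mu_1,\dots,\mu_m$. A nonzero digit at $\langle t,i,j\rangle$ has $\delta=\mu_{m+j}-\mu_i$, and it \emph{sorts} the pair $(\mu_i,\mu_{m+j})$: the two entries are swapped exactly when $\mu_i>\mu_{m+j}$. Choose a period of the digits which consists of whole levels. It acts on $\mu$ by a map $\Phi:\mathbb R^N\to\mathbb R^N$ composed of integer translations and sorting steps.

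At the start of the first period put $\tilde\mu=\mu+(0,1,\dots,N-1)/N$. Under all steps the entries of $\tilde\mu$ remain distinct modulo $1$, and their integer parts are the entries of $\mu$. Apply a sorting step to two vectors without ties. Their Euclidean distance decreases strictly if exactly one of them is swapped, and is unchanged otherwise. Thus the numbers
\[
N^2\,\|\Phi^{l+1}\tilde\mu-\Phi^l\tilde\mu\|^2
\]
form a nonincreasing sequence of nonnegative integers, which is eventually constant. From then on, each sorting step makes the same decision in every period. So $\Phi$ acts on the rest of the orbit as a fixed permutation followed by a fixed integer translation, and $\Phi^{N!}$ acts as an integer translation. Therefore, at a given digit of the period, $\delta$ is eventually an affine function of $l$ on each class modulo $N!$. Its sign is eventually constant on that class, as required.

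Choose $t_0,T$ so that both the digits and the exchanges have period $mnT$ after level $t_0$. Consider the columns $x_a=z^{-\mu_a}b_a$. A change of level divides $x_1,\dots,x_m$ by $z$. A term adds $cx_i$ to $x_{m+j}$, after interchanging these two columns if it is an exchange. Hence $X_t^{-1}X_{t+1}$ has period $T$, and $G=X_{t+T}X_t^{-1}$ is independent of $t\ge t_0$.

By \eqref{eq:mu}, $|X_ty|_t=\deg y$ for all $y\in K^N$. So $|Gx|_{t+T}=|x|_t$ for $t\ge t_0$. Now $|x|_t=\deg q$ for $x\in V$, while $|x|_t=t+\deg Ex$ for $x\notin V$ and large $t$. It follows that $GV=V$, that $G$ acts on $V$ by a matrix in $GL_n(\cO)$, and that $z^TG$ acts on $K^N/V$ by a matrix in $GL_m(\cO)$.
\end{proof}

For the converse we need an inequality of Liouville type. Let $R$ be quadratic and not rational, and let $W$ be as in Lemma~\ref{le:active}. Let $m^*$ be the number of active $i\le m$, and $n^*$ the number of active $m+j$. Then $V^*=V\cap W$ has dimension $n^*$. The matrix $M$ induces an endomorphism $M^*$ of $W\cong W_1/W_0$. It preserves $V^*$, and also the lattice
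\[
\Lambda=W\cap A^N\cong(W_1\cap A^N)/(W_0\cap A^N),
\]
which has the active columns as a basis. Its characteristic polynomials on $V^*$ and on $W/V^*$ are coprime. Hence $W=V^*\oplus V'$ with $V'$ stable under $M^*$, and the two projections are polynomials in $M^*$ over $K$.

\begin{lemma}\label{le:liou}
Let $F$ be any field, and let $R$ be quadratic, balanced and not rational. Put $\kappa=m^*/(m^*+n^*)$. Then
\[
|x|_t\ge\kappa t-O(1)\quad(0\ne x\in\Lambda),\qquad \mu_a(t)=\kappa t+O(1)\quad(a\text{ active}),
\]
with constants independent of $x$ and $t$.
\end{lemma}

\begin{proof}
Let $U$ be the span of $x,M^*x,M^{*2}x,\dots$, and $s=\dim U$. This space is rational, and $U=(U\cap V^*)\oplus(U\cap V')$. Put $s'=\dim(U\cap V')$. The balance condition for $W_0\oplus U$ gives $s'\ge\kappa s$.

The product $x\wedge M^*x\wedge\dots\wedge (M^*)^{s-1}x$ is nonzero and has polynomial coordinates. It spans $\bigwedge^sU$, so it lies in the summand $\bigwedge^{s-s'}V^*\otimes\bigwedge^{s'}V'$ of $\bigwedge^sW$. Write $x=x^*+x'$ with $x^*\in V^*$ and $x'\in V'$, and expand the product. Only the summands with exactly $s'$ factors from $V'$ contribute. We have $\deg x^*\le|x|_t+O(1)$. Since $E$ is injective on $V'$, we also have
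\[
\deg x'\le\deg Ex+O(1)\le|x|_t-t+O(1).
\]
Therefore $0\le s|x|_t-s't+O(1)$, which is the first assertion.

It gives $\mu_a(t)\ge\kappa t-O(1)$ for active $a$. The inactive $u_i,d_j$ are bounded and $\sum u_i=\sum d_j$, so the sum of the $m^*+n^*$ active $\mu_a(t)$ is $m^*t+O(1)$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lag}, {\rm(c)} implies {\rm(a)}]
Let $F$ be finite and $R$ balanced. By Theorem~\ref{th:bij} we may assume that $R$ is not rational. For $x\in W$, the vector $EM^*x$ is a linear function of $Ex$. Hence $|M^*x|_t\le|x|_t+O(1)$ uniformly in $t$. For large $t$, let $M^{(t)}$ be the matrix of $M^*$ in the basis formed by the active columns of $B_{mnt}$. Its entries lie in $A$, and have bounded degree by \eqref{eq:mu} and Lemma~\ref{le:liou}. The differences of the active $\mu_a(t)$ are bounded as well. Since $F$ is finite, there are large $t<t'$ at which both these matrices and these differences agree.

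The space $V^*$ is the image of a fixed polynomial in $M^*$, so it has the same coordinates in the two bases. For active $m+j$, the vector $b_{m+j}+\sum_i\theta_{ij}b_i$ lies in $V\subseteq W_0\oplus W$ by \eqref{eq:theta}. So $\theta_{ij}=0$ for inactive $i$, and these $n^*$ vectors form a basis of $V^*$. In other words, $V^*$ is the graph of the active block of $\Theta$. This block is therefore the same after levels $t$ and $t'$.

From level $t$ on, only active column numbers are involved in terms. The terms, and the evolution of the active block, are determined by that block and by the numbers $u_i+d_j-t=\mu_{m+j}-\mu_i$ with $i$ and $m+j$ active. Hence the transform produces the same terms after level $t'$ as after level $t$, with the levels shifted by $t'-t$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
\emph{The matrix.} By Hensel's lemma, $X^n+z^2X+z$ has a root $\xi\in K$ with $v(\xi)=1$. This polynomial is separable and Eisenstein at $z$. Choose a prime $P\in A$ unramified in $L=F(z)(\xi)$. The separable polynomial $X^m+z^2PX+P$ has a root $\eta\in K$ with $v(\eta)=2$. It is Eisenstein at the primes above $P$, so $[L(\eta):L]=m$. Put $\omega=z+z^{-1}$ and
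\[
R=\begin{pmatrix}
\xi&\cdots&\xi^{n-1}&\omega\eta\\
0&\cdots&0&\eta\\
\vdots&&\vdots&\vdots\\
0&\cdots&0&\eta^{m-1}
\end{pmatrix}\in\mathbf S .
\]
We have $K^N=U\oplus U'$ and $V=(V\cap U)\oplus(V\cap U')$, where
\begin{align*}
U&=\{p_2=\dots=p_m=0,\ q_n=0\},&\dim U&=n,\\
U'&=\{p_1=\omega p_2,\ q_1=\dots=q_{n-1}=0\},&\dim U'&=m .
\end{align*}
The map $E$ identifies the rational vectors of $U$ with $Le_1$. So $V\cap U$ is a hyperplane of $U$ with no nonzero rational vector. The line $V\cap U'$ is spanned by $\sum_{s=0}^{m-1}\eta^sy_s$, where $y_0,\dots,y_{m-1}$ is a rational basis of $U'$. So it lies in no proper rational subspace of $U'$.

Let $M$ act on $U$ as multiplication by $\xi$ on $L$, and on $U'$ as the companion matrix with eigenvector $\sum\eta^sy_s$ and eigenvalue $\eta$. Then $MV\subseteq V$, and the characteristic polynomial of $M$ has no repeated root. So $R$ is quadratic, and so are its blocks $(\xi,\dots,\xi^{n-1})$ and $(\eta,\dots,\eta^{m-1})^\top$. The projection $\Pi$ onto $U$ along $U'$ satisfies
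\begin{equation}\label{eq:Pi}
\Pi(e_2,0)=-\omega\,(e_1,0).
\end{equation}
The pole of $\omega$ at infinity will give (1), and its pole at zero will give (2).

\emph{Claim 1. Every rational $G$ with $GV=V$ commutes with $\Pi$.}
The blocks of $G$ with respect to $U\oplus U'$ send vectors of $V$ into $V$. For the block $\phi:U'\to U$ this gives $\sum\eta^sE\phi y_s=0$ with $E\phi y_s\in Le_1$. Hence $\phi=0$. Now let $\phi$ be the block $U\to U'$. If it kills $V\cap U$, then its kernel, being rational, is all of $U$. Otherwise its image contains $V\cap U'$, and so equals $U'$. Then $\phi$ maps the line $U/(V\cap U)$ onto $U'/(V\cap U')$. This forces $m=2$ and $\ker\phi\subseteq V$. So $\ker\phi=0$ and $n=2$, which is excluded.

\emph{Claim 2. For large $t$, exactly $n$ columns of any $t$-orthogonal matrix lie in $U$. If $b_a\in U$ and $b_{a'}\notin U$ are columns, then}
\begin{equation}\label{eq:gap}
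|b_{a'}|_t-|b_a|_t\ge\Big(1-\frac1m-\frac1n\Big)t-O(1)\longrightarrow\infty .
\end{equation}
Apply Lemma~\ref{le:liou} to the two blocks of $R$. They are balanced by Proposition~\ref{pro:bal}, and all their column numbers are active by Lemma~\ref{le:active}. The first block shows that $U\cap A^N$ has a basis with $|\cdot|_t\le t/n+O(1)$. The second, applied to $(p_2,\dots,p_m,q_n)$, shows that $|x|_t\ge(1-1/m)t-O(1)$ for $x\in A^N\setminus U$. Expand the basis of $U\cap A^N$ in the columns of the $t$-orthogonal matrix. Only columns with $|\cdot|_t\le t/n+O(1)$ occur. For large $t$ these lie in $U$, and they span it. The claim follows.

\emph{Proof of (1).} Suppose that the transition matrices are eventually periodic. After passing to a subsequence, $H_l=G^lH_0$ with $G\in GL_N(A)$. Scale the columns of $H_l$ to have $|\cdot|_{t_l}=0$. They then form an $\cO$-basis of $\{x:|x|_{t_l}\le0\}$, and the map $x\mapsto q$ sends this module onto $\cO^n$. So the $q$-parts of some $n$ of them form a matrix in $GL_n(\cO)$. These $n$ columns span the graph of a matrix $R_l$ with $v(R-R_l)\ge t_l$.

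Among any $\binom Nn+1$ consecutive values of $l$, two use the same column numbers. Hence there are $s\ge1$ and a subspace $V_0$ such that $G^lV_0\to V$ and $G^{l+s}V_0\to V$ along a subsequence. Thus $G^sV=V$. By Claim 1, the matrix of $\Pi$ in the basis $H_{sl}$ does not depend on $l$. Now $\Pi$ fixes the columns in $U$, and maps each other column to a combination of them. By \eqref{eq:gap} and orthogonality, $|\Pi x|_t\le|x|_t$ for all $x$ when $t=t_{sl}$ is large. But \eqref{eq:Pi} gives $|\Pi x|_t=|x|_t+1$ for $x=(e_2,0)$, a contradiction.

\emph{Proof of (2).} By Theorem~\ref{th:lag} it is enough to treat the digits. If they are eventually periodic, take $G$ from Lemma~\ref{le:G}. By Claim 1, the rational matrix $(\Pi_{aa'})$ of $\Pi$ in the basis $X_t$ is the same for all $t=t_0+lT$. In the basis $B_{mnt}$, the map $\Pi$ fixes the columns in $U$, and for $b_{a'}\notin U$ we have
\[
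\Pi b_{a'}=\sum_{b_a\in U}z^{\mu_{a'}(t)-\mu_a(t)}\,\Pi_{aa'}\,b_a .
\]
By \eqref{eq:gap}, these coefficients have no pole at $z=0$ when $l$ is large. Since $B_{mnt}\in GL_N(A)$, the matrix of $\Pi$ in the standard basis has no pole at $z=0$ either. This contradicts \eqref{eq:Pi}.
\end{proof}

\subsection{Periodicity of degrees-II}
The idea of applying the Skolem--Mahler--Lech theorem in a Picard group comes from Cutkosky and Srinivas \cite{CS} and, for continued fractions, from Zannier \cite{Zan}. We use the following known facts.

\begin{enumerate}
\item[(F1)] (Birkhoff--Grothendieck.) An $\cO$-lattice $\cL\subset K^N$, glued to $A^N$, defines a vector bundle $\cE(\cL)$ on $\mathbb P^1$. There are a basis $(x_a)$ of $A^N$ and unique integers $s_1\ge\dots\ge s_N$ with $\cL=\bigoplus z^{s_a}\cO x_a$, that is, $\cE(\cL)\cong\bigoplus\cO_{\mathbb P^1}(s_a)$. We call $(s_a)$ the \emph{type} of $\cL$. In a family of bundles over a variety, the type is a constructible function with finitely many values.
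\item[(F2)] \cite[Chapters 8 and 9]{BLR} Let $Y$ be a projective curve, possibly reducible and nonreduced, over an algebraically closed field $F$, with $H^0(Y,\cO_Y)=F$. The line bundles of degree zero on every irreducible component are the points of an algebraic group $\Pic^0(Y)$, and $Y\times\Pic^0(Y)$ carries a universal line bundle.
\item[(F3)] (Skolem--Mahler--Lech; see \cite[Theorem 3.2]{Zan}.) Let $g$ be a point and $Z$ a closed subset of an algebraic group in characteristic zero. Then $\{l\ge0:g^l\in Z\}$ is the union of a finite set and finitely many arithmetic progressions.
\end{enumerate}

\begin{lemma}\label{le:type}
Let $F$ be finite or of characteristic zero. Let $M\in A^{N\times N}$, let $g\in K[M]$ be invertible, and let $\cL\subset K^N$ be an $\cO$-lattice. There is $T\geq 1$ such that, on each class modulo $T$, the type of $g^l\cL$ is an affine function of $l$ for large $l$.
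\end{lemma}

\begin{proof}
Types do not change under extension of $F$, so we replace $F$ by its algebraic closure. For each irreducible factor $f$ over $F(z)$ of the minimal polynomial of $M$, let $U_f\subseteq K^N$ be the primary component. Define its \emph{slope} by
\[
\sigma_f=\frac{\deg\det(g|U_f)}{\dim U_f}.
\]
We may replace $g$ by a power and $\cL$ by finitely many lattices $g^r\cL$. So we assume that the slopes are integers.

Suppose first that all slopes equal $\sigma$. We show that the type of $g^l\cL$ is $(l\sigma,\dots,l\sigma)$ plus an eventually periodic function of $l$. Replacing $g$ by $z^{-\sigma}g$, we may assume $\sigma=0$. Choose $c\ge1$ with $z^{-c}M\cL\subseteq\cL$. Gluing $A[M]$ to $\cO[z^{-c}M]$ gives a sheaf $\mathcal A$ of commutative algebras on $\mathbb P^1$, and $\cE(\cL)$ is an $\mathcal A$-module. As a bundle,
\[
\mathcal A\cong\bigoplus_{0\le s<e}\cO_{\mathbb P^1}(-sc),
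\]
where $e$ is the degree of the minimal polynomial. Thus $Y=\mathbf{Spec}\,\mathcal A$ is a curve as in (F2), finite and flat over $\mathbb P^1$. Its irreducible components correspond to the factors $f$.

Gluing $A[M]$ to $g\,\cO[z^{-c}M]$ gives a line bundle $\mathcal N$ on $Y$, and
\[
\cE(g^l\cL)=\cE(\cL)\otimes_{\mathcal A}\mathcal N^l .
\]
The degree of $\mathcal N$ on the reduced component belonging to $f$ is the degree of the determinant of $g$ on $K[X]/(f)$. This is $\sigma_f\deg_X f=0$. So $\mathcal N\in\Pic^0(Y)$. Over the algebraic closure of a finite field, $\mathcal N$ has finite order and we are done. In characteristic zero, the type of $\cE(\cL)\otimes_{\mathcal A}\mathcal N'$ is a constructible function of $\mathcal N'\in\Pic^0(Y)$ with finitely many values, by (F1) and (F2). By (F3) it is eventually periodic along the powers of $\mathcal N$.

In general, let $U^{(s)}$ be the sum of the $U_f$ with the $s$ largest values of the slope. These subspaces are rational and stable under $M$ and $g$. They define a filtration of $\cE(g^l\cL)$ by subbundles, and the first case applies to each successive quotient. For large $l$, all entries of the type of one quotient exceed all entries of the types of the later quotients. Since $H^1(\mathbb P^1,\cO_{\mathbb P^1}(d))=0$ for $d\ge0$, the filtration splits. The type of $g^l\cL$ is then the concatenation of the types of the quotients.
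\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:deg}]
Write $K^N=V\oplus V'$ with $V'$ stable under $M$. Let $g$ be the identity on $V$ and multiplication by $z^{-1}$ on $V'$. Since the root is simple, $g\in K[M]$. Fix $j$. For $b\in\{j-1,j\}$ consider the lattice
\[
\cL_b(k)=\{x\in K^N:\ h(x)\le b,\ w(Ex)\ge k+1-j\}.
\]
The map $E$ is injective on $V'$. So for large $k$ the second condition forces the $V'$-component of $x$ to have height at most $b$, and
\[
\cL_b(k)=\{x\in V:h(x)\le b\}\oplus\{x\in V':w(Ex)\ge k+1-j\}.
\]
Hence $\cL_b(k+mn)=g\cL_b(k)$ for large $k$. By Lemma~\ref{le:type}, the types of both lattices are eventually affine in $k$ on the classes of some modulus $T$.

On the other hand, $\cL_j(k)=\{\nu_k\le j\}$ and $\cL_{j-1}(k)=\{\nu_k<j\}$. By Lemma~\ref{le:red}, both lattices are diagonal in the basis $B_k$. The exponents agree except in column $m+j$, where they are $-d_j(k)$ and $-d_j(k)-1$. So the sums of the squares of the entries of the two types differ by $2d_j(k)+1$. It follows that $d_j(k)$ is eventually polynomial on each class modulo $T$.

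Now $d_j(k)$ is nondecreasing, and it is $O(k)$ by \eqref{eq:drift}. So these polynomials are affine, with a common slope, and $d_j(k)-d_j(k-1)$ is eventually periodic. This difference is $|\delta|$ if there is an exchange involving $m+j$ at position $k$, and zero otherwise. Since $i$ and $j$ depend only on $k$ modulo $mn$, the triples of the exchanges are eventually periodic. By Theorem~\ref{th:best}, the pairs $(h(x),\pi(x))$ of the best approximants of finite precision are the pairs $(mn\,d_j(k-1)+j,\ k)$ of the exchanges. At most $n$ further pairs have infinite precision. This gives the last assertion.
\end{proof}

\subsection{Hermite's problem}

\begin{proof}[Proof of Corollary~\ref{cor:hermite}]
Let $R=(r_1,\dots,r_m)^\top$, which is balanced by Proposition~\ref{pro:bal}. If $R$ is quadratic, its strict $m$-continued fraction is eventually periodic by Theorem~\ref{th:lag} and Proposition~\ref{pro:vector}. Conversely, suppose that this fraction is eventually periodic. The proof that (a) implies (b) uses only the groups of terms, and not the order of the terms which follow the exchange in a group. So the digits are eventually periodic, and $R$ is quadratic.

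It remains to show that $R$ is quadratic if and only if the span $L$ of $1,r_1,\dots,r_m$ is a field. For $n=1$, being quadratic means that $(R,1)$ is an eigenvector of a rational matrix for a simple eigenvalue $\lambda$. In that case the $r_i$ lie in $F(z)(\lambda)$, by solving a linear system. Also $\lambda L\subseteq L$ and $1\in L$. Hence $L=F(z)(\lambda)$.

Conversely, let $L$ be a field, of degree $s$ over $F(z)$. It is separable, since an inseparable finite extension of $F(z)$ in characteristic $p$ contains $z^{1/p}$, which is not in $K$. Write $L=F(z)(\lambda)$ with $\lambda\ne0$. A rational change of coordinates takes $(R,1)$ to $(1,\lambda,\dots,\lambda^{s-1},0,\dots,0)^\top$. This is an eigenvector, for the simple eigenvalue $\lambda$, of the companion matrix of $\lambda$ extended by zeros.

Finally, the span of $1,r,\dots,r^m$ is a field exactly when it contains $r^{m+1}$, that is, when $r$ has degree at most $m+1$ over $F(z)$.
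\end{proof}

\begin{thebibliography}{99}

\bibitem{Ant} A. C. Antoulas, \emph{On recursiveness and related topics in linear systems}, IEEE Trans. Automat. Control \textbf{31} (1986), 1121--1135.

\bibitem{BL} B. Beckermann and G. Labahn, \emph{Recursiveness in matrix rational interpolation problems}, J. Comput. Appl. Math. \textbf{77} (1997), 5--34.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, Berlin, 1990.

\bibitem{CS} S. D. Cutkosky and V. Srinivas, \emph{On a problem of Zariski on dimensions of linear systems}, Ann. of Math. \textbf{137} (1993), 531--559.

\bibitem{DFY} Z. Dai, X. Feng and J. Yang, \emph{Multi-continued fraction algorithm and generalized B-M algorithm over $F_2$}, in: SETA 2004, Lecture Notes in Comput. Sci. \textbf{3486}, Springer, 2005.

\bibitem{DWY1} Z. Dai, K. Wang and D. Ye, \emph{Multidimensional continued fraction and rational approximation}, arXiv preprint, January 2004.

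\bibitem{DWY2} Z. Dai, K. Wang and D. Ye, \emph{Multi-continued fraction algorithm on multi-formal Laurent series}, Acta Arith. \textbf{122} (2006), 1--16.

\bibitem{DWWF} Z. Dai, P. Wang, K. Wang and X. Feng, \emph{A criterion for periodicity of multi-continued fraction expansion of multi-formal Laurent series}, Acta Arith. \textbf{130} (2007), 127--140.

\bibitem{FW} G. Faltings and G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

\bibitem{MS} T. Mulders and A. Storjohann, \emph{On lattice reduction for polynomial matrices}, J. Symbolic Comput. \textbf{35} (2003), 377--401.

\bibitem{RW} D. Roy and M. Waldschmidt, \emph{Parametric geometry of numbers in function fields}, Mathematika \textbf{63} (2017), 1114--1135.

\bibitem{Sch} W. M. Schmidt, \emph{On continued fractions and Diophantine approximation in power series fields}, Acta Arith. \textbf{95} (2000), 139--166.

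\bibitem{VB} M. Van Barel and A. Bultheel, \emph{A canonical matrix continued fraction solution of the minimal (partial) realization problem}, Linear Algebra Appl. \textbf{122--124} (1989), 973--1002.

\bibitem{Vie} M. Vielhaber, \emph{Continued fraction expansion as isometry: the law of the iterated logarithm for linear, jump, and 2-adic complexity}, IEEE Trans. Inform. Theory \textbf{53} (2007), 4383--4391.

\bibitem{Zan} U. Zannier, \emph{Hyperelliptic continued fractions and generalized Jacobians}, Amer. J. Math. \textbf{141} (2019), 1--40; arXiv:1602.00934.

\end{thebibliography}

\end{document}
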